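\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\pp}{\partial}
\newcommand{\pb}{\bar\partial}
\newcommand{\zb}{\bar z}
\newcommand{\E}{{\cal E}}
\newcommand{\Ab}{\bar A}
\newcommand{\Tb}{\bar T}
\newcommand{\gi}{g^{-1}}
\newcommand{\bm}{{\bf m}}
\newcommand{\bh}{{\bf h}}
\newcommand{\bg}{{\bf g}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\large\bf Field Theory and Integrability Criterion\\ for Multi-Level Optical Media}\\[.3in]
{\bf ABSTRACT}
\end{center}
We extend the matrix potential field theory of Park and Shin to inhomogeneously broadened media, and determine which multi-level media have its integrable structure. By coupling the gauged Wess-Zumino-Novikov-Witten action to a family of classical spins, we obtain a single action for the Maxwell-Bloch equation with an arbitrary line shape and any compact Hermitian symmetric space $G/H$. We then consider all resonant media obeying the parity selection rule, with any finite number of levels and modes and with arbitrary dipole matrices and oscillator strengths. We prove that an indecomposable medium has no conserved density polynomial in the field, other than photon numbers and momentum, unless it is associated with a Hermitian symmetric space. This property is decided by three algebraic conditions on the dipole matrices. For the media which have it, we find all such densities and the condition which they impose on the detunings. In particular, the known list of integrable $j\to j'$ transitions is complete, and a scheme of nondegenerate levels with one mode per transition is integrable on resonance exactly when it joins every lower level to every upper level with equal oscillator strengths.

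\tableofcontents

\section{Introduction}

The discovery of self-induced transparency \cite{McCall} made the resonant propagation of short light pulses one of the first physical applications of soliton theory. The two-level Maxwell-Bloch equation was solved by inverse scattering \cite{Lamb,AKN}. The method was then carried over to three-level $\Lambda$ and $V$ systems with equal oscillator strengths, and to a few transitions between degenerate levels \cite{BM,review}. Park and Shin \cite{PS} gave these examples a common field theory. They solved the Bloch equation by a matrix potential $g$ and derived the Maxwell equation from a gauged Wess-Zumino-Novikov-Witten (WZNW) action, whose potential term is the atomic energy. They observed that the coset $G/H$ was a Hermitian symmetric space in each example, and used this fact to construct conserved integrals.

Their work leaves two gaps. First, the action holds only for a sharp spectral line. With inhomogeneous broadening they had to abandon one of the two gauge constraints, and they concluded that no single field theory describes this case. Secondly, the relation to symmetric spaces rests on a list of examples. It does not tell whether other level schemes, oscillator strengths or initial populations could be integrable for a different reason. Later work has developed the inverse scattering theory of the known cases \cite{BGK,CPA,LBK} and the Hamiltonian structure of the sharp-line equation \cite{Saksida}. To our knowledge, it has provided neither a WZNW action with broadening nor a necessary condition for integrability of a general multi-level medium.

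In this paper we address both problems. We promote the constant matrix $\Tb$ of the potential term to a dynamical spin, one for each detuning $\xi$, and give it a kinetic term with coefficient $1/\xi$. The resulting action yields the broadened Maxwell-Bloch equation, retains both constraints, and reduces to the action of Ref.~\cite{PS} in the sharp-line limit. Our main result is the converse. We assume no Lax pair and no coset structure, and show that a single conserved local integral beyond photon numbers and momentum, of whatever order, forces an indecomposable medium to be associated with a Hermitian symmetric space. For detunings which preserve the space of modes, it also forces the broadening to be of the kind described by the action.

The closest earlier classification results concern other equations. Zhiber and Shabat \cite{ZhS} classified the integrable scalar Klein-Gordon equations, which excludes the double sine-Gordon reduction of a degenerate medium. For coupled nonlinear Schr\"odinger equations, Fordy and Kulish \cite{FK} found the relation to Hermitian symmetric spaces, Zakharov and Schulman \cite{ZS} obtained necessary conditions in the two-component case, and Svinolupov \cite{Svi} characterized integrability by Jordan pairs. We use the idea of Ref.~\cite{ZS} that an integral is controlled by its quadratic part, and the symbolic method of Refs.~\cite{GD,SW}. The step particular to our problem is an identity, Eq.~(\ref{R}), which holds uniformly in the order of the integral. As for the action, first-order variational principles for zero curvature equations with several poles are known \cite{ZM,CSV}, and our spin term is the usual coadjoint orbit action \cite{AFS}. What is new is its coupling to the gauged sigma model.

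The paper is organized as follows. Sec.~2 introduces general media and constructs the action. In Sec.~3 we state and prove the integrability criterion. Sec.~4 applies it to explicit multi-level systems, and Sec.~5 is a discussion. Some algebraic facts are proved in Appendix A, and the integrals of the integrable media are constructed in Appendix B.

\section{Field theory with inhomogeneous broadening}

\subsection{General multi-level media}

Consider $N$-level atoms driven by finitely many modes propagating along the $x$-axis. The mode $a$ has Rabi amplitude $\Omega_a$, carrier frequency $w_a>0$ and oscillator strength $s_a>0$. It acts on the atom through a raising operator $D_a$, which may contain any number of transitions. We assume only that the $N\times N$ matrices $D_a$ are linearly independent and that
\begin{equation}
[H_0,D_a]=w_aD_a,\qquad \Pi D_a\Pi=-D_a .
\label{sel}
\end{equation}
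Here $H_0$ is the atomic Hamiltonian with its levels shifted to exact resonance, and $\Pi=\Pi^\dagger=\Pi^{-1}$ is the parity operator, which commutes with $H_0$. A matrix is called even or odd according as it commutes or anticommutes with $\Pi$.

The atoms fall into classes, for example velocity classes. Each class has a density matrix $\varrho$ and a constant Hermitian detuning matrix $\delta$ commuting with $H_0$ and $\Pi$. Put $z=t-x/c$, $\zb=x/c$, $\pp=\pp/\pp z$ and $\pb=\pp/\pp\zb$. The Maxwell-Bloch equation is
\begin{equation}
\pp\varrho=-i\Big[\delta-\sum_a(\Omega_aD_a+\Omega_a^*D_a^\dagger),\,\varrho\Big],\qquad
\pb\Omega_a=is_a\Tr\big(D_a^\dagger\av{\varrho}\big),
\label{mb0}
\end{equation}
where the angular bracket is the average over the classes.

We shall work in the Lie algebra $u(N)$ of anti-Hermitian matrices, with the invariant inner product $(X,Y)=-\Tr XY$. Let $\bm$ be the real vector space of the odd matrices $u=-i\sum_a(u_aD_a+u_a^*D_a^\dagger)$, with complex amplitudes $u_a$. It has a complex structure $J:u_a\to iu_a$ and a symplectic form
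\begin{equation}
\omega(u,v)=2\sum_a s_a^{-1}\operatorname{Im}(u_av_a^*).
\end{equation}
Let $\E\in\bm$ have the amplitudes $\Omega_a$, and set $\rho=-i\varrho$, $\Delta=i\delta$ and $\Gamma=iH_0$. Then Eq.~(\ref{mb0}) becomes
\begin{equation}
\pp\rho=[\rho,\E+\Delta],\qquad \omega(\pb\E,v)=(\av{\rho},v)\quad\text{for all }v\in\bm .
\label{mb}
\end{equation}
On the mode $a$, the operator $\ad\Gamma$ equals $w_aJ$. Thus $J$ is an odd real polynomial in $\ad\Gamma|_{\bm}$, and in particular it is antisymmetric for the inner product. Moreover,
\begin{equation}
\omega(Ju,u)>0,\qquad \omega([\Gamma,u],u)>0\qquad (u\ne0).
\label{pos}
\end{equation}
Since $\ad\Gamma$ is invertible on $\bm$, the form
\begin{equation}
(\Gamma,[u,v])=([\Gamma,u],v)
\label{nondeg}
\end{equation}
is nondegenerate. Hence no nonzero element of $\bm$ commutes with all of $\bm$.

Let $\bg$ be the Lie algebra generated by $\bm$. Suppose that $Y\in u(N)$ satisfies $[Y,\bm]\subset\bm$, and let $Y'$ be its orthogonal projection on $\bg$. Then $Y'$ acts on $\bg$ in the same way as $Y$, because $([Y-Y',p],q)=(Y-Y',[p,q])=0$ for $p,q\in\bg$. If $Y$ is even, so is $Y'$. Taking $Y=\Gamma$ gives $\bm\subset[\bg,\bg]$. Therefore $\bg=[\bg,\bg]$ is compact semisimple.

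We call a detuning {\it admissible} if $[\Delta,\bm]\subset\bm$. In that case only the projections of $\Delta$ and $\rho$ on $\bg$ affect the field, and we replace $\Delta$ and $\rho$ by these projections.

The medium is {\it decomposable} if $\bm=\bm_1\oplus\bm_2$ with nonzero subspaces satisfying $[\bm_1,\bm_2]=0$ and $\omega(\bm_1,\bm_2)=0$. On resonance it then consists of two independent systems. Every medium splits into indecomposable components (see Appendix A).

\subsection{Hermitian media}

We call a medium {\it Hermitian} if, for some constant $\beta>0$ and all $a,b,c$,
\begin{equation}
\begin{array}{ll}
\text{(H1)}& [D_a,D_b]=0,\\[2pt]
\text{(H2)}& [[D_a,D_b^\dagger],D_c]\ \text{is a linear combination of the $D$'s},\\[2pt]
\text{(H3)}& s_a\Tr(D_a^\dagger D_b)=\beta\,\delta_{ab}.
\end{array}
\label{H}
\end{equation}
Let $\bh$ be the span of $[\bm,\bm]$. These three conditions together are equivalent to
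\begin{equation}
[Ju,v]=-[u,Jv],\qquad [\bh,\bm]\subset\bm,\qquad \beta\,\omega(u,v)=(u,Jv).
\label{H2}
\end{equation}
To see this, note that the $D_a$ and the $D_a^\dagger$ span the eigenspaces $J=i$ and $J=-i$ in the complexification of $\bm$. Thus the first relation is (H1). Given this relation, (H2) implies the second one. Conversely, if $h\in\bh$ preserves $\bm$, then
\[
([h,Ju],v)=(h,[Ju,v])=-(h,[u,Jv])=(J[h,u],v).
\]
So $\ad h$ commutes with $J$, and (H2) follows. The third relation is (H3), since $(u,Jv)=2\operatorname{Im}\sum u_av_b^*\Tr(D_b^\dagger D_a)$.

For a Hermitian medium $\bg=\bh\oplus\bm$. The operator $J$, extended by zero on $\bh$, is a derivation of $\bg$. Hence $J=\ad T$ for an element $T$ in the center of $\bh$, and the corresponding coset $G/H$ is a compact Hermitian symmetric space \cite{Helgason}. Suppose further that the detunings are admissible and of the form
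\begin{equation}
\Delta=\Delta_0+\xi T,
\label{det}
\end{equation}
where $\Delta_0\in\bh$ is common to all atoms and the real number $\xi$ labels the classes. Then Eq.~(\ref{mb}) becomes
\begin{equation}
\pp\rho=[\rho,\E+\Delta_0+\xi T],\qquad \pb\E=\beta[T,\av{\rho}].
\label{mbh}
\end{equation}

\subsection{Action principle}

We now derive Eq.~(\ref{mbh}) from an action. The distribution of $\xi$ may be any probability measure. The state $\rho$ lies on the adjoint orbit of a fixed element $\Tb\in\bg$, which describes the initial populations and need not commute with $H$. We denote by $\Tb_0$ the orthogonal projection of $\Tb$ on the line spanned by $T$.

Averages containing $1/\xi$ are principal values. The Hilbert transform of a finite measure exists almost everywhere \cite{Loomis}. After a shift of $\xi$, which is absorbed in $\Delta_0$, we may therefore assume that $\xi=0$ has measure zero and that $\av{1/\xi}$ exists. Then $\av{F/\xi}$ exists for every bounded smooth function $F(\xi)$. We work on a rectangle of the $(z,\zb)$-plane, with atomic variables smooth in $\xi$ and with compactly supported variations.

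The fields are a matrix potential $g(z,\zb)\in G$, a connection $A,\Ab\in\bh$, and a spin for each class of atoms,
\begin{equation}
\Sigma=\gamma^{-1}\Tb\gamma,\qquad \gamma=\gamma(z,\zb,\xi)\in G .
\end{equation}
Note that $g$ does not depend on $\xi$, in contrast to the treatment of broadening in Ref.~\cite{PS}. The action is
\begin{align}
S&=S_{WZNW}(g)+\frac1{2\pi}\int\Tr\big(-A\,\pb g\gi+\Ab\,\gi\pp g+Ag\Ab\gi-A\Ab\big)+S_{\rm atom},
\label{action}\\
S_{\rm atom}&=\frac{\beta}{2\pi}\int\av{\frac1\xi\Tr\big[\Sigma(\gamma^{-1}\pp\gamma-A)+\Tb_0A\big]-\Tr\big(gT\gi\Sigma\big)} .
\label{atom}
\end{align}
Of the WZNW functional \cite{Witten} we need only its variation, $\delta S_{WZNW}=\frac1{2\pi}\int\Tr[\pb(\gi\pp g)\,\gi\delta g]$.

The first two terms of Eq.~(\ref{action}) are invariant under the vector gauge transformation
\[
g\to h^{-1}gh,\qquad A\to h^{-1}Ah+h^{-1}\pp h,\qquad \Ab\to h^{-1}\Ab h+h^{-1}\pb h,
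\]
with $h(z,\zb)\in H$. We let $\gamma\to\gamma h$. Then $\Sigma$ and $\gamma^{-1}\pp\gamma-A$ are covariant, while $\Tr\Tb_0A$ changes by a total derivative because $\Tb_0$ is central in $\bh$. Thus the full action is gauge invariant.

The physical variables are defined by
\begin{equation}
\E=\gi\pp g+\gi Ag-A,\qquad \rho=\gi\Sigma g .
\label{ident}
\end{equation}
For $\delta\gamma=\gamma\eta$ we have $\delta\Sigma=[\Sigma,\eta]$ and $\delta\Tr(\Sigma\gamma^{-1}\pp\gamma)=\Tr(\Sigma\,\pp\eta)$. The variations of $\Ab$, $g$, $\gamma$ and $A$ then give, in this order,
\begin{align}
\E_{\bh}&=0,\label{e1}\\
\pb(\E+A)+[\Ab,\E+A]-\pp\Ab&=\beta[T,\av{\rho}],\label{e2}\\
\pp\Sigma&=[\Sigma,\,A+\xi\,gT\gi],\label{e3}\\
\big(-\pb g\gi+g\Ab\gi-\Ab\big)_{\bh}&=\beta\av{\frac{\Sigma-\Tb_0}{\xi}}_{\bh},\label{e4}
\end{align}
where the subscript denotes projection on $\bh$.

Eq.~(\ref{e1}) says that $\E\in\bm$. The $\bh$-component of Eq.~(\ref{e2}) is then $[\pp+A,\pb+\Ab]=0$, so we may choose the gauge $A=\Delta_0$, $\Ab=0$. In this gauge the $\bm$-component of Eq.~(\ref{e2}) is the Maxwell equation. Finally, Eq.~(\ref{e3}) is equivalent to
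\[
\pp\rho=[\rho,\ \gi\pp g+\gi Ag+\xi T],
\]
which is the Bloch equation. Every stationary point of $S$ thus gives a solution of Eq.~(\ref{mbh}).

It remains to show that the second constraint (\ref{e4}) excludes no solution. Given a solution of Eq.~(\ref{mbh}), put $U=\E+\Delta_0$ and $V=-\beta\av{\rho/\xi}$. Then
\[
\pp V+[U,V]=\beta[T,\av{\rho}]=\pb U .
\]
Hence there is a function $\psi\in G$ with $\psi^{-1}\pp\psi=U$ and $\psi^{-1}\pb\psi=V$. Take
\begin{equation}
g=\exp\big(-z\Delta_0+\beta\zb\av{1/\xi}\Tb_0\big)\,\psi,\qquad \Sigma=g\rho\gi,\qquad A=\Delta_0,\qquad\Ab=0 .
\end{equation}
Eqs.~(\ref{ident})--(\ref{e3}) hold by construction. Also $\pb g\gi=-\beta\av{(\Sigma-\Tb_0)/\xi}$, which gives Eq.~(\ref{e4}). To obtain $\gamma$, choose it on one line $z=z_0$ so that $\Sigma=\gamma^{-1}\Tb\gamma$ there, and integrate $\gamma^{-1}\pp\gamma=A+\xi gT\gi$. We conclude that {\it the stationary points of the action (\ref{action}) give exactly the solutions of the broadened Maxwell-Bloch equation (\ref{mbh})}.

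To recover the sharp-line theory, let $\Tb=\Tb_0$, concentrate the distribution at one value of $\xi$, and write $\gamma=e^{\xi\chi}$. Since $\Tr([\Tb,\chi]A)=0$, the integrand of Eq.~(\ref{atom}) is
\[
\pp\Tr(\Tb\chi)-\Tr(gT\gi\Tb)+O(\xi).
\]
As $\xi\to0$ the spin freezes at $\Tb$, and $S$ becomes the action of Ref.~\cite{PS}.

\subsection{The nontopological charge}

As an illustration, take $G/H=SU(2)/U(1)$. The derivation above does not depend on the normalization of $T$, so we may follow Ref.~\cite{PS} and put $T=-\Tb=i\sigma_3$ and
\[
g=\begin{pmatrix}e^{2i\eta}\cos\varphi& ie^{i\theta}\sin\varphi\\ ie^{-i\theta}\sin\varphi& e^{-2i\eta}\cos\varphi\end{pmatrix}.
\]
Write $\Sigma_{11}=-id_\xi$. In the gauge $A=\Ab=0$, the constraints (\ref{e1}) and (\ref{e4}) are
\[
2\cos^2\!\varphi\,\pp\eta-\sin^2\!\varphi\,\pp\theta=0,\qquad
2\cos^2\!\varphi\,\pb\eta+\sin^2\!\varphi\,\pb\theta=-\beta\av{\frac{1-d_\xi}{\xi}} .
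\]
Wherever these coordinates are regular, we may eliminate $\theta$ and obtain
\begin{equation}
\pb\big(\cot^2\!\varphi\,\pp\eta\big)+\pp\left(\cot^2\!\varphi\,\pb\eta+\frac{\beta}{2\sin^2\!\varphi}\av{\frac{1-d_\xi}{\xi}}\right)=0 .
\end{equation}
Without the last term, this is the conservation law of the nontopological charge, which was found in Ref.~\cite{PS} to be anomalous under broadening. The contribution of the spins restores it.

\section{Conserved local integrals}

\subsection{The integrability criterion}

We return to the general equation (\ref{mb}). By a differential polynomial we mean a polynomial in $\E,\pp\E,\pp^2\E,\dots$ with constant coefficients. The factor $\pp^j\E$ has {\it degree} one and {\it weight} $j+1$.

A {\it local integral} is a real differential polynomial $I$ such that $\pb I=\pp F$, where the flux $F$ is linear in $\rho$ and has differential polynomials as coefficients. Since $\pb I$ is linear in $\av\rho$ and the classes can be prepared independently, we require this for each class separately. Constants and total $z$-derivatives are discarded. The weight of an integral is the highest weight which then remains.

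Define the $\bm$-valued gradient $X$ of $I$ by
\begin{equation}
\delta I=\omega(\delta\E,X)+\pp(\cdots).
\label{grad}
\end{equation}
It vanishes only for the discarded densities. By Eq.~(\ref{mb}), one class contributes $(\rho,X)$ to $\pb I$, up to the derivative of a flux. For any $u(N)$-valued differential polynomial $W$, the Bloch equation gives $\pp(\rho,W)=(\rho,\pp W+[\E+\Delta,W])$. Thus $I$ is a local integral if and only if, for each class, there is a $W$ with
\begin{equation}
X=\pp W+[\E+\Delta,W].
\label{XW}
\end{equation}

Two kinds of integrals require no special structure. They are the momentum and the photon numbers,
\begin{equation}
{\cal P}=\tfrac12\,\omega(\E,\pp\E),\qquad {\cal N}_Y=\tfrac12\,\omega(\E,[\E,Y]).
\label{basic}
\end{equation}
The first has $W=\E+\Delta$. The second has $W=Y$, a constant even matrix which commutes with $\Delta$ and whose adjoint action preserves $\bm$ and $\omega$. For example, ${\cal N}_\Gamma=\sum w_a|\Omega_a|^2/s_a$ is the energy of the pulse. An integral of weight at least four will be called a {\it higher integral}. In the rest of this section we prove the following.

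\medskip
\noindent{\bf Integrability criterion.} {\it Consider an indecomposable medium.

(I) If the medium is not Hermitian, then for any detunings every local integral is a linear combination of the momentum and photon numbers.

(II) If the medium is Hermitian and the detunings are admissible, then a higher integral exists if and only if the detunings have the form (\ref{det}). In that case the local integrals are spanned by the photon numbers and one integral $Q_n$ of each weight $n+2$, $n\geq1$.}

\medskip
For an indecomposable medium with admissible detunings, three properties are therefore equivalent: it has one higher integral; it has infinitely many; its equation is Eq.~(\ref{mbh}) for a Hermitian symmetric space, and so follows from the action (\ref{action}).

Special initial populations do not evade the criterion. Let $\Delta$ be admissible, and suppose that $\pb I=\pp F$ holds only for $\rho$ on one adjoint orbit ${\cal O}\subset\bg$. We may even allow the coefficients of $F$ to be arbitrary smooth functions on $\cal O$. The orthogonal projection of $L^2({\cal O})$ onto the linear functions commutes with the group action, hence with $\pp$, and it leaves $\pb I$ unchanged. So $F$ may be taken linear, and Eq.~(\ref{XW}) holds when paired with the span of $\cal O$. This span is an ideal of $\bg$. It is all of $\bg$ unless $\rho$ vanishes in some simple factor, and such a factor takes no part in the propagation.

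\subsection{The leading term of an integral}

We first remove the detuning. Let $I$ have weight $n+2$, so that $X$ has weight $n+1$. Suppose that the highest weight $p$ in $W$ satisfied $p>\max(n,0)$. The part $W^{(p)}$ of that weight would obey $\pp W^{(p)}+[\E,W^{(p)}]=0$. Its term of lowest degree would then be annihilated by $\pp$, which is impossible for a nonconstant polynomial. So $p\le\max(n,0)$.

If $n\le0$, then $W$ is constant and $X=[\E,W]+[\Delta,W]$. Since $X$ is odd, $W^{\rm odd}$ commutes with $\bm$ and $W^{\rm even}$ commutes with $\Delta$. The constant term $[\Delta,W^{\rm odd}]\in\bm$ vanishes, because $([\Delta,W^{\rm odd}],v)=(\Delta,[W^{\rm odd},v])=0$ for $v\in\bm$. Thus the integrals of weight at most two are the photon numbers.

If $n\ge1$, the parts of highest weight satisfy
\begin{equation}
X=\pp W+[\E,W].
\label{XW0}
\end{equation}
We therefore study this resonant equation, with $I$, $X$ and $W$ homogeneous of weights $n+2$, $n+1$ and $n$. A subscript $d$ on these quantities denotes the part of degree $d$.

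For a differential polynomial $F$ of degree $d$, substitute $\E=\sum_i\tau_iu_ie^{k_iz}$ with $u_i\in\bm$. The coefficient of $\tau_1\cdots\tau_d\,e^{(k_1+\dots+k_d)z}$ is the {\it symbol} $F(u_1,k_1;\dots;u_d,k_d)$. It is multilinear in the $u_i$, polynomial in the $k_i$, and symmetric in the pairs $(u_i,k_i)$. It determines $F$, and $\pp$ acts on it as multiplication by $\sum k_i$. Eq.~(\ref{grad}) gives
\begin{equation}
\omega\big(u_0,X_d(u_1,k_1;\dots;u_d,k_d)\big)=I_{d+1}(u_0,k_0;\dots;u_d,k_d)
\quad\text{when}\quad\sum_{i=0}^dk_i=0 .
\label{sym}
\end{equation}
The left side is therefore symmetric in all $d+1$ pairs on this hyperplane.

We now show that {\it a nonzero integral has a nonzero quadratic part}. Let $d\ge1$ be the lowest degree occurring in $W$. Then $X_d=\pp W_d\neq0$, so $W_d$ takes values in $\bm$. Take the inner product of $\Gamma$ with the part of Eq.~(\ref{XW0}) of degree $d+1$. Since $\Gamma$ is orthogonal to $\bm$,
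\[
(\Gamma,[\E,W_d])=-\pp(\Gamma,W_{d+1}).
\]
Define an operator $M$ on $\bm$ by $\omega(Mu,v)=(\Gamma,[u,v])$. It is invertible by Eq.~(\ref{nondeg}). On the hyperplane in Eq.~(\ref{sym}), the symbol of $W_d$ with the pair $(u_i,k_i)$ omitted is $-1/k_i$ times that of $X_d$. Hence
\begin{equation}
\sum_{i=0}^d\frac1{k_i}\,I_{d+1}(u_0,k_0;\dots;Mu_i,k_i;\dots;u_d,k_d)=0 .
\end{equation}
If $d\ge2$, the hyperplane contains an open set on which $|k_0|$ is much smaller than all the other $|k_i|$. There the operator $\sum_ik_i^{-1}M_i$ on $\bm^{\otimes(d+1)}$, where $M_i$ acts on the $i$-th factor, is invertible. So the polynomial $I_{d+1}$ vanishes on the hyperplane, and $X_d=0$. This contradiction proves that $d=1$.

We may thus write
\begin{equation}
X_1=L\,\pp^n\E,\qquad W_1=L\,\pp^{n-1}\E,
\end{equation}
with a real linear operator $L$ on $\bm$ which determines the integral. Let ${\cal L}_n$ be the vector space of the operators which arise in this way, and put $\epsilon=(-1)^{n-1}$. The even part of Eq.~(\ref{XW0}) in degree two has the symbol
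\begin{equation}
(k_1+k_2)\,W_2^{\rm even}(u,k_1;v,k_2)=-k_2^{n-1}[u,Lv]-k_1^{n-1}[v,Lu].
\label{deg2}
\end{equation}
Setting $k_2=-k_1$ here, and using Eq.~(\ref{sym}) with $d=1$, we obtain
\begin{equation}
[Lu,v]=\epsilon\,[u,Lv],\qquad \omega(Lu,v)=\epsilon\,\omega(u,Lv).
\label{L}
\end{equation}
Eq.~(\ref{deg2}) can now be solved:
\begin{equation}
W_2^{\rm even}(u,k_1;v,k_2)=-\phi(k_1,k_2)\,[u,Lv],\qquad
\phi(k_1,k_2)=\frac{k_2^{n-1}-(-k_1)^{n-1}}{k_1+k_2}.
\end{equation}
For $n\ge2$ the polynomial $\phi$ takes the values
\[
\phi(-1,0)=1,\qquad\phi(1,0)=-\epsilon,\qquad\phi(1,-1)=-(n-1)\epsilon .
\]

The odd part of Eq.~(\ref{XW0}) in degree three is $X_3=\pp W_3^{\rm odd}+[\E,W_2^{\rm even}]$. We evaluate its symbol at $(k_1,k_2,k_3)=(1,-1,0)$, where the unknown $W_3$ drops out. For every $n\geq2$ the result is
\begin{equation}
\begin{split}
R(u,v)w&\equiv-X_3(u,1;v,-1;w,0)\\
&=[u,[v,Lw]]-\epsilon\,[v,[u,Lw]]+(n-1)\epsilon\,[[u,Lv],w].
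\end{split}
\label{R}
\end{equation}
Since $X$ takes values in $\bm$, the operator $R(u,v)$ maps $\bm$ into itself. In Eq.~(\ref{sym}) the remaining wave number $k_0$ is also zero, so the two arguments of zero wave number may be exchanged. We have found that
\begin{equation}
R(u,v)\,\bm\subset\bm,\qquad \omega\big(w',R(u,v)w\big)=\omega\big(w,R(u,v)w'\big).
\label{Rsp}
\end{equation}
In other words, $R(u,v)$ is an infinitesimal symplectic transformation of $\bm$.

\subsection{Emergence of the symmetric space}

We need two algebraic facts about an indecomposable medium. They are proved in Appendix A.

\medskip
\noindent(A1) {\it An operator $C$ on $\bm$ with $[Cu,v]=[u,Cv]$ and $\omega(Cu,v)=\omega(u,Cv)$ is a real multiple of the identity.}

\smallskip
\noindent(A2) {\it If $n\geq2$ is even and ${\cal L}_n\ne0$, then ${\cal L}_n$ contains an operator whose square is a nonzero multiple of the identity.}
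\medskip

Suppose that a higher integral exists, so that ${\cal L}_n\neq0$ for some $n\ge2$. We claim that the adjoint action of $\bh$ preserves $\bm$ and $\omega$.

If $n$ is odd, Eq.~(\ref{L}) and (A1) show that $L=\mu$ is a nonzero number. The Jacobi identity turns Eq.~(\ref{R}) into $R(u,v)=n\mu\ad[u,v]$, and the claim follows from Eq.~(\ref{Rsp}).

If $n$ is even, choose $L$ as in (A2), with $L^2=\mu^2\ne0$. The complexification of $\bm$ is the sum of the eigenspaces $\bm^\pm$ on which $L=\pm\mu$. By Eq.~(\ref{L}), each of them is abelian. The complexification of $\bh$ is therefore spanned by the elements $[x,y]$ with $x\in\bm^+$ and $y\in\bm^-$. For these, Eq.~(\ref{R}) reads
\[
R(x,y)w=[x,[y,Lw]]+[y,[x,Lw]]+(n-1)\mu\,[[x,y],w].
\]
If $w\in\bm^+$, the second term vanishes and the first is $\mu[[x,y],w]$. If $w\in\bm^-$, the first term vanishes and the second is $\mu[[x,y],w]$. So $R(x,y)=n\mu\ad[x,y]$, and the claim follows again.

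In both cases $\bg=\bh\oplus\bm$, and the second relation in Eq.~(\ref{H2}) holds. To find the other two, write $\omega(u,v)=(u,Kv)$. The operator $K$ is invertible and antisymmetric. It commutes with $\ad\bh$, since both forms are invariant. For $h\in\bh$ we then have
\[
(h,[Ku,v])=(K[h,u],v)=-([h,u],Kv)=-(h,[u,Kv]).
\]
Hence $[Ku,v]=-[u,Kv]$. Also $\omega(Ku,v)=-\omega(u,Kv)$. By (A1), $K^2$ is a number, which is negative by antisymmetry. We write $K^2=-\beta^{-2}$ with $\beta>0$.

The projection of $\Gamma$ on $\bg$ is even, so it lies in $\bh$. Thus $K$ commutes with $\ad\Gamma$, and therefore with $J$. It follows that $\bm$ is the sum of two subspaces on which $\beta K=J$ and $\beta K=-J$. A nonzero vector of the second subspace would have $\omega(Ju,u)=-\beta^{-1}(Ju,Ju)<0$, contrary to Eq.~(\ref{pos}). Hence $\beta K=J$. All three relations (\ref{H2}) hold, and the medium is Hermitian.

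In a medium which is not Hermitian, every integral consequently has weight at most three. For weight three we have $n=1$, and $L$ is a number by (A1). Subtracting a multiple of $\cal P$ leaves an integral of weight at most two, which is a photon number. This proves part (I).

\subsection{Integrals of a Hermitian medium}

Let the medium be Hermitian, with detunings of the form (\ref{det}), and put $\nabla=\pp+\ad\Delta_0$. In Appendix B we construct, for each $n\ge1$, a local integral $Q_n$ of weight $n+2$. The linear part of its gradient is
\begin{equation}
X_1=-\beta J(J\nabla)^n\E .
\label{Qlin}
\end{equation}
To see that there are no further integrals, it suffices to show that $\dim{\cal L}_n=1$. Subtracting multiples of the $Q_n$ then lowers the weight of any integral until a photon number remains.

For odd $n$ this is (A1). Let $n$ be even. The transformation $\E\to J\E$ is a symmetry, generated by $T$. So ${\cal L}_n$ is the sum of its parts commuting and anticommuting with $J$. If $L$ commutes with $J$, then (A1) applies to $LJ$, and $L$ is a multiple of $J$.

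If $L$ anticommutes with $J$, Eqs.~(\ref{H2}) and (\ref{L}) show that it is symmetric for the inner product. Suppose that $Lu=\mu u$ with $\mu\ne0$ and $u\neq0$. Then $LJu=-\mu Ju$ and $R(u,u)=2(\ad u)^2L$. In particular $R(u,u)u=0$, so Eq.~(\ref{Rsp}) gives
\[
0=\beta\,\omega\big(u,R(u,u)Ju\big)=-2\mu\,\big([u,Ju],[u,Ju]\big).
\]
This is impossible, since $(T,[u,Ju])=(Ju,Ju)\ne0$. Hence $L=0$, and $\dim{\cal L}_n=1$.

Finally, consider two classes with arbitrary admissible detunings $\Delta_1,\Delta_2\in\bh$. Suppose that they share an integral of weight $n+2\ge4$. Apply the result just obtained to the class $i$ alone, with $\Delta_0=\Delta_i$. The linear part of the gradient must be
\[
X_1=-\beta J\sum_{j=1}^nc_j^{(i)}J^j(\pp+\ad\Delta_i)^j\,\E+[\E,Y_i],\qquad i=1,2 .
\]
The coefficients of $\pp^n\E$ give $c_n^{(1)}=c_n^{(2)}\equiv c_n\ne0$. Since $n\ge2$, the last term does not contribute to the coefficients of $\pp^{n-1}\E$. These give
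\[
n\,c_n\ad(\Delta_1-\Delta_2)=\big(c_{n-1}^{(1)}-c_{n-1}^{(2)}\big)J\qquad\text{on }\bm .
\]
As $\bm$ generates $\bg$ and $\bg$ has no center, $\Delta_1-\Delta_2$ is a multiple of $T$. This is Eq.~(\ref{det}), and part (II) is proved.

\section{Multi-level systems}

The criterion reduces the question of integrability to the finite test (\ref{H}). In this section, ``integrable'' means having a higher integral. When all $D_a$ map one group of lower states to a disjoint group of upper states, (H1) is automatic, and the expression in (H2) is
\begin{equation}
[[D_a,D_b^\dagger],D_c]=D_aD_b^\dagger D_c+D_cD_b^\dagger D_a .
\label{triple}
\end{equation}

\subsection{Nondegenerate levels}

Suppose that each mode drives its own single transition, $D_a=|e\rangle\langle f|$. The levels and transitions form a graph, which is bipartite by parity and which we take to be connected. Every diagonal detuning is admissible.

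The diagonal phase rotations act on different modes by inequivalent real representations. By Appendix A, each component of the medium is therefore spanned by a set of modes. Two modes with a common level do not commute, so the medium is indecomposable.

Condition (H1) says that no level is the upper end of one transition and the lower end of another. There are thus $p$ lower levels and $q$ upper levels. By Eq.~(\ref{triple}), condition (H2) says that the ends of every path of three edges are joined by an edge. For a connected bipartite graph, this means that all $pq$ edges are present. Condition (H3) says that all $s_a$ are equal. We conclude:

\medskip
{\it The system is integrable if and only if its levels divide into lower and upper ones, every lower level is joined to every upper level, all oscillator strengths are equal, and the differences between the detunings of the transitions are the same for all atoms. Its symmetric space is then $SU(p+q)/S(U(p)\times U(q))$.}
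\medskip

The $\Lambda$, $V$, tripod and double-$\Lambda$ schemes have the required graph. The cascade, diamond, $N$, $M$ and $Y$ schemes are not integrable for any oscillator strengths or detunings.

For the $\Lambda$ and $V$ systems, the conditions on oscillator strengths and Doppler shifts under which they were solved \cite{review,PS} are thus necessary. A remark in Ref.~\cite{PS2} attributes infinitely many integrals also to the case of unequal oscillator strengths. Our result shows that these cannot be local integrals in the sense of Sec.~3.1.

\subsection{Degenerate two-level systems}

Consider a dipole transition $j\to j'$ driven by light of arbitrary transverse polarization. There are two circular modes $D_\pm$ of equal strength. The medium may be decomposable, but rotations about the $x$-axis show that each component is spanned by one or both of these modes. By Appendix A and the criterion, a higher integral requires a Hermitian component.

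Suppose that this component contains $D_+$; the case of $D_-$ follows by reflection. The matrix $D_+D_+^\dagger D_+$ raises the magnetic quantum number $m$ by one. By (H2) it must be a multiple of $D_+$. Hence all nonzero matrix elements of $D_+$ have the same modulus. Their squares are proportional to
\begin{equation}
\begin{array}{lll}
(j-m)(j+m+1),&-j\le m\le j-1,&\text{for }j\to j,\\[2pt]
(j+m+1)(j+m+2),&-j\le m\le j,&\text{for }j\leftrightarrow j+1 .
\end{array}
\end{equation}
For $j\geq1$ the first line begins with $2j$ and $4j-2$, which agree only if $j=1$. For $j\geq\frac12$ the second line begins with $2$ and $6$. The only possibilities are therefore
\begin{equation}
0\leftrightarrow1,\qquad 1\to1,\qquad\tfrac12\to\tfrac12 .
\label{list}
\end{equation}

All three pass the test. The first is a $\Lambda$ or $V$ system, and the last is a pair of two-level systems. For $1\to1$, the raising operator for a polarization $u$ is the vector product $D=u\times{}$ in a Cartesian basis. It satisfies $DD^\dagger D=|u|^2D$, and polarizing this identity gives (H2). The transitions (\ref{list}) are those for which Lax pairs were known \cite{BM,review,PS}. {\it No other transition has a higher integral, for any detuning or longitudinal magnetic field.}

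For a fixed linear polarization there is a single mode, and the test is just $DD^\dagger D\propto D$. The squared matrix elements are proportional to $m^2$ for $j\to j$ and to $(j+1)^2-m^2$ for $j\leftrightarrow j+1$, with $|m|\le j$. The nonzero ones are all equal exactly for the transitions (\ref{list}) and for $\frac12\leftrightarrow\frac32$.

\subsection{Degenerate three-level and exceptional systems}

Next consider a $\Lambda$ system whose upper level $j_b$ is joined to lower levels $j_a$ and $j_c$ by modes $D_{1\pm}$ and $D_{2\pm}$. The $V$ system is treated by taking adjoints. We ask when all components are Hermitian. Both transitions must then occur in Eq.~(\ref{list}).

Suppose that $j_b=j_c=1$. The matrix $D_{1+}D_{1+}^\dagger$ is proportional to the projector on $m_b=1$ if $j_a=0$, and on $m_b=0,1$ if $j_a=1$. Multiply it by $D_{2+}$ in the first case and by $D_{2-}$ in the second. The product retains only one of the two matrix elements of $D_{2\pm}$, which violates (H2). The same argument applies with $j_a$ and $j_c$ exchanged. With strengths matched by (H3), there remain
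\begin{equation}
\begin{array}{lcl}
(j_a,j_b,j_c)=(1,0,1)&\leftrightarrow&SU(5)/U(4),\\[2pt]
(j_a,j_b,j_c)=(0,1,0)&\leftrightarrow&SU(4)/S(U(2)\times U(2)),\\[2pt]
(j_a,j_b,j_c)=(\frac12,\frac12,\frac12)&\leftrightarrow&(SU(3)/U(2))^2 .
\end{array}
\end{equation}
Each consists of complete bipartite graphs as in Sec.~4.1. The first two appear in Ref.~\cite{PS}.

Finally, every irreducible compact Hermitian symmetric space occurs for some medium, as was suggested in Ref.~\cite{PS}. Take a nontrivial irreducible unitary representation of $\bg$. Let $H_0=-iT$, let the $D_a$ be an orthonormal basis of the eigenspace $\ad T=i$, and take equal $s_a$. Since $e^{2\pi T}$ is a scalar, a multiple of $e^{\pi T}$ serves as $\Pi$. Then Eqs.~(\ref{sel}) and (\ref{H}) hold. For $E_6$, the smallest representation gives a ladder of degeneracies $1,16,10$ driven by $16$ modes. For $E_7$, it gives a ladder of degeneracies $1,27,27,1$ driven by $27$ modes.

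\section{Discussion}

We have shown that inhomogeneous broadening is compatible with a gauged WZNW action, and that the symmetric spaces of Ref.~\cite{PS} are forced by the existence of one higher integral. The proof also explains the fine tuning of integrable media. By Eq.~(\ref{R}), every commutator $[u,v]$, which describes a two-photon process, must generate a symmetry of the modes. This requires both a closed set of transitions and matched oscillator strengths.

The scope of the criterion should be kept in mind. It concerns densities polynomial in the field and its $z$-derivatives. It does not treat nonlocal integrals or currents containing $\zb$-derivatives of the atomic variables. It does not exclude particular solitary waves, or integrable reductions in which some modes are switched off. For a Hermitian medium with detunings that are not admissible, we have not decided when higher integrals survive.

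The parity rule cannot simply be dropped. If all three transitions of a three-level atom are driven and $s_{13}=s_{12}+s_{23}$, the Maxwell equation again takes the form $\pb\E=[T,\rho]$. The coset is then $SU(3)/U(1)^2$, which is not symmetric, and the equation is of the integrable homogeneous sine-Gordon type \cite{HSG}. It would be interesting to know whether such flag manifolds exhaust the integrable media without parity.

\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}
\section*{APPENDIX A: Algebraic properties of a medium}

We begin with decomposable media. Let $\bm=\bm_1\oplus\bm_2$ as in Sec.~2.1, and let $\bm_i$ generate $\bg_i$. The $\bg_i$ are commuting ideals of the semisimple algebra $\bg$. So $\bg=\bg_1\oplus\bg_2$ is an orthogonal sum, and $\bm_i=\bm\cap\bg_i$. A connected group of unitary matrices which preserves $\bm$ preserves each ideal of $\bg$, and hence each $\bm_i$. In particular $\bm_i$ is invariant under $\ad\Gamma$ and $J$. After a change of the basis of modes, it is itself a medium.

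Let $L$ satisfy Eq.~(\ref{L}), and take $u\in\bm_1$ and $v\in\bm_2$. In $[Lu,v]=\epsilon[u,Lv]$, the left side lies in $\bg_2$ and the right side in $\bg_1$. Both therefore vanish. The $\bm_2$-component of $Lu$ then commutes with all of $\bm$, so it is zero. Thus $L$ is block diagonal.

Now restrict $\E$ to $\bm_i$ and project Eq.~(\ref{XW0}) on $\bg_i$. This gives an integral of that component, whose leading operator is the corresponding block of $L$. Consequently, if a medium has a higher integral, one of its indecomposable components has a higher integral on resonance.

\medskip
To prove (A1), let $B=C-\lambda$ with $\lambda$ real. Then $[Bu,v]=[u,Bv]$, which implies $[Bu,u]=0$ and $[Bu,Bv]=[B^2u,v]$. Take the inner product of $Bv$ with the Jacobi identity for $Bu$, $v$ and $u$. The result is
\begin{equation}
\big([Bu,v],[Bu,v]\big)=\big([u,v],[B^2u,v]\big).
\end{equation}
If $B^2u=-\nu^2u$ with $\nu\geq0$, the right side is not positive. Then $Bu$ commutes with every $v\in\bm$, and so $Bu=0$. For $\nu>0$ this excludes nonreal eigenvalues of $C$, and for $\nu=0$ it excludes Jordan blocks. Thus $C$ is diagonalizable over the reals. Its different eigenspaces commute and are $\omega$-orthogonal. Since the medium is indecomposable, there is only one.

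\medskip
To prove (A2), note that by Eq.~(\ref{L}) and (A1) the square of each $L\in{\cal L}_n$ is a multiple of the identity. Suppose that all these squares vanish. Then the elements of ${\cal L}_n$ anticommute, and every product of more than $\dim{\cal L}_n$ of them is zero. Choose a nonzero product of maximal length and a vector $u\ne0$ in its image. Then $u=L_1v$ for some $L_1\in{\cal L}_n$ and $v\in\bm$, while $Lu=0$ for all $L\in{\cal L}_n$. By Eq.~(\ref{L}), $u$ is $\omega$-orthogonal to the image of every $L\in{\cal L}_n$.

Conjugation by $e^{s\Gamma}$ preserves $\bm$, $\omega$ and Eq.~(\ref{XW0}). Hence $L_2=[\ad\Gamma,L_1]$ belongs to ${\cal L}_n$. But
\[
[\Gamma,u]=L_2v+L_1[\Gamma,v],
\]
so $\omega([\Gamma,u],u)=0$. This contradicts Eq.~(\ref{pos}).

\setcounter{equation}{0}
\renewcommand{\theequation}{B.\arabic{equation}}
\section*{APPENDIX B: Construction of the integrals}

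The existence of integrals for a Hermitian symmetric space is well known \cite{FK,PS}. We derive the strictly local form needed in Sec.~3.4 by the method of Drinfeld and Sokolov \cite{DS}. For one class of atoms, Eq.~(\ref{mbh}) implies
\begin{equation}
\Big[\pp+\Delta_0+\E+\lambda T,\ \pb+\frac{\beta\rho}{\lambda-\xi}\Big]=0 .
\label{lax}
\end{equation}
We seek formal series $\zeta=\sum_{j\ge1}\lambda^{-j}\zeta_j$ in $\bm$ and $h=\sum_{j\ge1}\lambda^{-j}h_j$ in $\bh$ such that
\begin{equation}
e^{-\zeta}(\pp+\Delta_0+\E+\lambda T)\,e^{\zeta}=\pp+\Delta_0+\lambda T+h .
\label{ds}
\end{equation}
The order $\lambda^0$ gives $\zeta_1=J\E$. The order $\lambda^{-j}$ expresses $[T,\zeta_{j+1}]-h_j$ through earlier terms. Since $\bg=\bh\oplus[T,\bm]$, this determines $\zeta_{j+1}$ and $h_j$ as differential polynomials of weight at most $j+1$. They do not depend on $\xi$.

Conjugate Eq.~(\ref{lax}) by $e^\zeta$ and take the inner product with $T$. The commutator term drops out, because $T$ commutes with $\bh$. We obtain
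\begin{equation}
\pb(T,h)=\pp\Big(T,\ e^{-\zeta}\pb e^{\zeta}+\frac{\beta}{\lambda-\xi}\,e^{-\zeta}\rho\,e^{\zeta}\Big).
\end{equation}
After Eq.~(\ref{mbh}) is used, the flux on the right is linear in $\rho$ at each order in $1/\lambda$. Hence $Q_n=(T,h_{n+1})$ is a local integral. Its flux is polynomial in $\xi$, and it can be averaged over the line when the corresponding moments exist.

To first order in $\E$, Eq.~(\ref{ds}) gives
\[
\zeta=-(\nabla+\lambda J)^{-1}\E=\sum_{n\ge0}\lambda^{-n-1}J(J\nabla)^n\E .
\]
To second order it gives $h=\frac12[\E,\zeta]$. Therefore
\begin{equation}
Q_n=\tfrac12\big(\E,(J\nabla)^n\E\big)+\text{terms of higher degree}.
\end{equation}
The operator $J\nabla$ is formally symmetric, and $\beta\omega(u,v)=(u,Jv)$. This yields Eq.~(\ref{Qlin}).

\end{document}
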